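\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theo}{Theorem}
\newtheorem{quest}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\J{\mathscr{J}}
\def\O{\mathcal{O}}
\def\Ob{\overline{\mathcal{O}}}
\def\Ol{\mathcal{O}_{\mathrm{long}}}
\def\Nc{\mathcal{N}}
\def\C{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\kk{\mathfrak{k}}
\def\lv{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\cc{\mathfrak{c}}
\def\uu{\mathfrak{u}}
\def\fsl{\mathfrak{sl}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\T{\mathrm{T}}
\def\dd{\mathrm{d}}
\def\RC{\textup{RC}}
\DeclareMathOperator{\tr}{tr}
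\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Nilpotent orbit closures with irreducible jet schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\O$ be a nilpotent orbit of a complex simple Lie algebra and let $m\ge1$.
We prove that the $m$-th jet scheme of $\Ob$ is irreducible if and only if $\O$ is
zero, is regular, or contains the regular nilpotent elements of the subalgebra
generated by the long root spaces. This settles a question of Moreau and Yu in all
types and for all $m$. The orbits of the third kind have closures which are not
complete intersections, although all their jet schemes are irreducible.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Varieties are reduced and irreducible, and orbit closures carry
their reduced structure.

The $m$-th jet scheme $\J_m(X)$ of a scheme $X$ of finite type parametrizes the
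morphisms $\Spec\C[t]/(t^{m+1})\to X$, see \cite{EM}. It is irreducible if $X$ is a
smooth variety. For singular $X$, the basic result is due to Musta\c{t}\u{a}.

\begin{theo}[\cite{Mu}]\label{t:Mus}
A variety which is locally a complete intersection has rational singularities if and
only if all its jet schemes are irreducible.
\end{theo}

Let $\g$ be a simple Lie algebra, $G$ its simply connected group and $\Nc(\g)$ its
nilpotent cone. Eisenbud and Frenkel \cite[Appendix]{Mu} noticed that
Theorem~\ref{t:Mus} applies to $\Nc(\g)$, the closure of the regular nilpotent orbit,
and gives the irreducibility of its jet schemes. By Namikawa \cite{Na}, no other
nonzero nilpotent orbit closure is a complete intersection. Moreau and Yu asked what
happens for these other orbits.

\begin{quest}[\cite{MY}]\label{q}
For which nilpotent orbits $\O$ of $\g$ and which $m\ge1$ is $\J_m(\Ob)$ irreducible?
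\end{quest}

\subsection*{Motivations}
Moreau and Yu proved that $\J_m(\Ob)$ is reducible for all $m\ge1$ when $\O$ is
\emph{little}, that is, $0<2\dim\O\le\dim\g$. They went on to orbits induced from
little ones, which include the non-rectangular partitions in type $A$, and they
examined some further orbits for $m=1$. Their methods leave out most rectangular
partitions, infinitely many orbits in types $B$, $C$, $D$, and many orbits in the
exceptional types. They also asked whether a nilpotent orbit closure which is not a
complete intersection can have all its jet schemes irreducible. We know of no later
progress on these questions. Related results exist for determinantal varieties
\cite{Yu} and for Pfaffian varieties \cite{DS}.

\subsection*{Main results}
The long root spaces of $\g$ generate a semisimple subalgebra $\g_{\rm long}$. Let
$\Ol$ be the $G$-orbit of its regular nilpotent elements. If $\g$ is simply laced, this
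is the regular orbit. Otherwise it has the following partition or Bala--Carter label.
$$
\begin{array}{c|c|c|c|c}
\g & B_n & C_n & G_2 & F_4\\ \hline
\g_{\rm long} & D_n & nA_1 & A_2 & D_4\\ \hline
\Ol & (2n-1,1^2) & (2^n) & G_2(a_1) & B_3
\end{array}
$$
We answer Question~\ref{q} completely.

\begin{theo}\label{t:main}
Let $\O$ be a nilpotent orbit of a simple Lie algebra and let $m\ge1$. Then
$\J_m(\Ob)$ is irreducible if and only if $\O$ is the zero orbit, the regular orbit,
or $\Ol$.
\end{theo}

For the subregular orbit of $B_n$, $n\ge3$, this contradicts \cite[Cor.\,6.2]{MY}. The
reason is that the induction theorem \cite[Thm.\,5.6]{MY} does not hold as stated. In
Section~\ref{S:app} we give an elementary counter-example to it, independent of
Theorem~\ref{t:main}, and we correct \cite[Rem.\,6.6,(2)]{MY}. Our proofs use neither
that theorem nor its consequences.

Reducibility comes from two obstructions. The first is a large Zariski tangent space;
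it extends the argument of \cite{MY} for little orbits from the origin to any boundary
point. The second is an invariant polynomial which vanishes to order two along $\O$,
but to order less than $2(m+1)$ along some $m$-jet of $\Ob$. It can detect components
of small dimension. The jets that we use are built from the cyclic elements of Kostant
\cite{Ko59} and Springer \cite{Sp}.

For $\Ol$, type $C$ is treated by a direct induction. In types $B$, $G_2$ and $F_4$ we
lift all the jets of $\overline{\Ol}$ to a local complete intersection $Z$. We prove that
$Z$ has rational singularities by estimating an integral, and we apply
Theorem~\ref{t:Mus} to $Z$. In type $F_4$ the construction rests on the variety of
reductions of Iliev and Manivel \cite{IM}.

No machine computation is used. Dimensions, weighted Dynkin diagrams, reductive
centralizers and closure relations of nilpotent orbits are taken from the standard
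tables \cite[Chap.\,13]{Ca}, \cite{CM}, \cite{FJLS}. Simple roots are numbered as in
Bourbaki.

\subsection*{Organization of the paper}
Section~\ref{S:jet} sets up the two obstructions for arbitrary varieties.
Sections~\ref{S:nil} and~\ref{S:test} adapt them to nilpotent orbits, and
Section~\ref{S:csq} deduces the ``only if'' part of Theorem~\ref{t:main}, with the help
of the tables in Appendix~\ref{app}. The orbit $\Ol$ is the subject of
Section~\ref{S:long}. Section~\ref{S:app} contains applications and the comparison
with \cite{MY}.

\section{Generalities on jet schemes}\label{S:jet}

Let $X$ be a reduced scheme of finite type and of pure dimension $n\ge1$, and let
$m\ge1$. An $m$-jet of $X$ is \emph{principal} if it lies in the closure of
$\J_m(X_{\rm reg})$. This closure has pure dimension $(m+1)n$. If $X$ is a variety,
then $\J_m(X)$ is irreducible exactly when all $m$-jets are principal. A smooth
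morphism $X'\to X$ induces a smooth, hence open, morphism of jet schemes. So a jet of
$X'$ is principal if and only if its image in $\J_m(X)$ is.

The first lemma is a local form of the counts in \cite[Lem.\,3.5]{MY} and
\cite[Prop.\,5.2]{Yu}.

\begin{lemma}\label{l:tan}
If $\dim\T_xX\ge2n$, then for every $m\ge1$ some $m$-jet based at $x$ is not principal.
\end{lemma}

\begin{proof}
Let $q=\dim\T_xX$. The formal germ of $X$ at $x$ is defined in $(\C^q,0)$ by equations
of order at least $2$. If $m+1=2b$, every $t^b\xi(t)$ is an $m$-jet of $X$, and these
jets form a family of dimension $bq$. If $m+1=2b+1$, then $t^b\xi(t)$ is an $m$-jet of
$X$ whenever $\xi(0)$ lies in the tangent cone, and this gives dimension $n+bq$. In both
cases the fiber over $x$ has dimension at least $(m+1)n$. The principal jets in this
fiber form a set of smaller dimension.
\end{proof}

\begin{lemma}\label{l:ord}
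Let $X$ be a closed subvariety of a vector space. Let $e,u,v$ be vectors with
$e+\C u\subset X$ and $v\in\T_eX$. Suppose that a polynomial $f$ and its differential
vanish at all points of $X$, and that $f(e+xu+yv)=\kappa xy^2$ with $\kappa\ne0$. Then
$\J_m(X)$ is reducible for every $m\ge1$.
\end{lemma}

\begin{proof}
View $m$-jets as polynomial curves $\gamma(t)$ of degree at most $m$. Near a smooth
point of $X$, the function $f$ lies in the square of the ideal of $X$. Hence
\begin{equation}\label{e:ord}
f(\gamma(t))\equiv0\pmod{t^{2m+2}}
\end{equation}
for all $\gamma\in\J_m(X_{\rm reg})$. This is a closed condition, so it holds for all
principal jets.

Set $a=\lfloor\frac{m+1}2\rfloor$, $b=\lceil\frac{m+1}2\rceil$ and
$\gamma=e+t^au+t^bv$. If $g$ vanishes on $X$, then $g(e+xu+yv)$ is divisible by $y$ and
has no linear term, so it lies in the ideal $(xy,y^2)$. As $2b\ge a+b=m+1$, we get
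$\gamma\in\J_m(X)$. But $f(\gamma(t))=\kappa t^{m+1+b}$ with $b\le m$, so \eqref{e:ord}
fails.
\end{proof}

\section{Tangent spaces of nilpotent orbit closures}\label{S:nil}

We say that a nilpotent orbit $\O$ \emph{satisfies} $\RC$ if $\J_m(\Ob)$ is reducible
for every $m\ge1$.

Let $e'\in\Ob\setminus\O$, let $(e',h',f')$ be an $\fsl_2$-triple (zero if $e'=0$), and
let $S=\Ob\cap(e'+\g^{f'})$ be the Slodowy slice \cite{Sl}. The morphism
$G\times S\to\Ob$ is smooth. The scheme $S$ is reduced, of pure dimension
$\dim\O-\dim G.e'$, and all its components contain $e'$. We have
$\T_{e'}\Ob=[\g,e']\oplus\T_{e'}S$, and $\T_{e'}S$ is stable under the automorphisms of
$\g$ which fix the triple and preserve $\O$. By Lemma~\ref{l:tan}, $\O$ satisfies $\RC$
as soon as, for some $e'$,
\begin{equation}\label{e:T}
\dim\T_{e'}S\ge2\dim S,\qquad\text{that is,}\qquad
\dim G.e'+\dim\T_{e'}\Ob\ge2\dim\O .
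\end{equation}
This is the condition $\RC_2(1)$ of \cite{MY}. For a little orbit it holds with $e'=0$,
because $\T_0\Ob=\g$. Outside type $A_1$, the minimal orbit is little
\cite[Cor.\,4.3]{MY}.

The next statement follows the idea of row removal in \cite{KP}; see also \cite{FJLS}.

\begin{prop}\label{p:cent}
The orbit $\O$ satisfies $\RC$ in each of the following cases.
\begin{itemize}
\item[1)] Some slice $S$ is reducible.
\item[2)] We have $\O=G.(e'+x)$, where $x$ is a nilpotent element of a simple subalgebra
$\cc={\rm Lie}\,C$ commuting with the triple of $e'$, the orbit $C.x$ satisfies $\RC$,
and $\dim\O=\dim G.e'+\dim C.x$.
\end{itemize}
\end{prop}

\begin{proof}
1) Let $D$ be a component of the intersection of two components of $S$, and let $y$ be a
general point of $D$. Then $y\notin\O$ and $\dim D\le\dim G.y-\dim G.e'$. The germ
$(S,y)$ embeds in a smooth germ of dimension $\dim\T_yS$, so
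$\dim D\ge2\dim S-\dim\T_yS$. Since $\dim\T_y\Ob=\dim\T_yS+\dim G.e'$, the inequality
\eqref{e:T} holds at $y$.

2) By 1) we may suppose that $S$ is irreducible. It contains $e'+\overline{C.x}$, which
has the same dimension, so the two are equal. Thus $S$ has non-principal $m$-jets for all
$m\ge1$.
\end{proof}

\begin{prop}\label{p:min}
Let $\g$ be exceptional, and let $\O$ be neither $A_4+A_1$ in $E_7$ nor $A_3+2A_1$ in
$E_8$. If $\Ob\setminus\O$ has a component of codimension greater than $2$ in $\Ob$, then
$\O$ satisfies $\RC$.
\end{prop}

\begin{proof}
Take $e'$ general in that component. By \cite[Thm.\,1.2 and \S1.8]{FJLS}, the components
of $S$ are isomorphic to closures of minimal orbits, with two remaining exceptions. These
minimal orbits have dimension greater than $2$, so they are little and \eqref{e:T} holds.
In the two exceptions $\dim S=4$. For $2A_2+A_1$ in $E_6$, the singularity is the quotient
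of $\C^4$ by ${\rm diag}(\zeta,\zeta,\zeta^{-1},\zeta^{-1})$ with $\zeta$ of order $3$,
and its embedding dimension is $12$. For $A_4+A_3$ in $E_8$, the embedding dimension is
$9$ by \cite[\S2]{BB}.
\end{proof}

We now bound tangent spaces from below. For a semisimple Lie algebra $\kk$, the basic
invariants generate the ideal of $\Nc(\kk)$ \cite{Ko63}. So $\T_{e'}\Nc(\kk)$ is the
orthogonal of their gradients at $e'$. For $\kk=\fsl_n$ these gradients span the same
space as the positive powers of $e'$.

\begin{rem}\label{r:sl}
Suppose that $\Ob$ contains the nilpotent cone of a subalgebra $\fsl_{k+1}$, and let $e'$
be regular in $\fsl_k\subset\fsl_{k+1}$. Then $\T_{e'}S$ contains
$z={\rm diag}(1,\dots,1,-k)$ and the lowest weight vectors $w^+,w^-$ of the two
off-diagonal blocks. It therefore contains the modules which they generate under the
centralizer of the triple.
\end{rem}

\begin{prop}\label{p:levi}
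Let $e'$ be regular nilpotent in a proper Levi subalgebra $\lv$. Suppose that
$\Nc(\m)\subset\Ob$ for every Levi subalgebra $\m$ of $\g$ in which $\lv$ is a maximal
proper Levi subalgebra.
\begin{itemize}
\item[1)] The space $\T_{e'}\Ob$ contains the orthogonal of $[\lv,\lv]$ in $\g$.
\item[2)] Let $\lv$ have type $A_a+A_b$ with $a\ge b\ge0$, and let one of the $\m$ have
type $A_{a+b+1}$. If $2\dim\O\le\dim G.e'+\dim\g-a$, then $\O$ satisfies $\RC$.
\end{itemize}
\end{prop}

\begin{proof}
The gradients at $e'$ of the basic invariants of $[\m,\m]$ commute with the center of
$\lv$ and have positive $h'$-weight. So they lie in $[\lv,\lv]$, and $\T_{e'}\Ob$ contains
the orthogonal of $[\lv,\lv]$ in $[\m,\m]$. The subalgebras $[\m,\m]$ span $\g$, whence
1). In 2), the gradients for $A_{a+b+1}$ span a space of dimension $a$. So $\T_{e'}\Ob$
has codimension at most $a$ in $\g$, and \eqref{e:T} holds.
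\end{proof}

\begin{lemma}\label{l:sub}
Let $\kk={\rm Lie}\,K$ be a semisimple subalgebra with $\kk$-stable complement $\p$. Let
$e\in\O\cap\kk$ and $e'\in\overline{K.e}\setminus\O$, the triple of $e'$ being taken in
$\kk$. Then
$$\dim\T_{e'}S\ge\dim(\T_{e'}S\cap\kk)+\dim S-(\dim K.e-\dim K.e').$$
\end{lemma}

\begin{proof}
The function $y\mapsto\dim(\T_y\Ob\cap\p)$ is upper semicontinuous on $\overline{K.e}$ and
equals $\dim[\p,e]$ on $K.e$. Also $\T_{e'}\Ob\cap\p=[\p,e']\oplus(\T_{e'}S\cap\p)$. Hence
$\T_{e'}S\cap\p$ has dimension at least
$\dim[\p,e]-\dim[\p,e']=\dim S-(\dim K.e-\dim K.e')$.
\end{proof}

\begin{cor}\label{c:prod}
Let $\kk_1,\kk_2$ be commuting simple subalgebras. Suppose that $\O$ contains the regular
nilpotent elements of $\kk_1$, and let $e'$ be subregular in $\kk_1$. If $e'+x\in\Ob$ for
some nonzero nilpotent $x\in\kk_2$, and if $\dim S\le\dim\kk_2+1$, then $\O$ satisfies
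$\RC$.
\end{cor}

\begin{proof}
The slice of $\Nc(\kk_1)$ at $e'$ is a singular surface, so
$\dim(\T_{e'}S\cap\kk_1)\ge3$. Moreover $\T_{e'}S$ contains $x$, hence $\kk_2$.
Lemma~\ref{l:sub} for $\kk_1\times\kk_2$ gives
$\dim\T_{e'}S\ge3+\dim\kk_2+\dim S-2\ge2\dim S$.
\end{proof}

\section{Invariant polynomials and cyclic elements}\label{S:test}

\begin{defi}
A \emph{test of degree $d$} for $\O$ is a triple $(e',u,v)$ of elements of $\g$ such that:
\begin{itemize}
\item[(i)] $e'+\C u\subset\Ob$ and $v\in\T_{e'}\Ob$;
\item[(ii)] the element $c=e'+u+v$ is not nilpotent;
\item[(iii)] for homogeneous $f\in\C[\g]^G$, the polynomial $f(e'+xu+yv)$ is zero if $d$
does not divide $\deg f$, and equals $f(c)xy^2$ if $\deg f=d$.
\end{itemize}
\end{defi}

A test for an orbit $\O_0$ of a simple subalgebra of $\g$ is also a test for every orbit
of $\g$ whose closure contains $\O_0$. Lemma~\ref{l:ord} gives at once:

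\begin{prop}\label{p:test}
Suppose that $\O$ has a test of degree $d$, and that some $f\in\C[\g]^G$, homogeneous of
degree $d$, satisfies $f(c)\ne0$ and $\dd f=0$ at the points of $\O$. Then $\O$ satisfies
$\RC$.
\end{prop}

Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $\theta=\sum n_i\alpha_i$ the
highest root. Set $\alpha_0=-\theta$ and $n_0=1$, and let $e_i$ be a root vector for
$\alpha_i$. The cyclic element $e_0+\dots+e_\ell$ is regular semisimple \cite{Ko59}. By
invariance under the maximal torus, a homogeneous invariant evaluated at $\sum x_ie_i$ is
a scalar multiple of a power of $\prod x_i^{n_i}$, a monomial whose degree is the Coxeter
number. So (ii) and (iii) hold, with $d$ the Coxeter number and $c$ the cyclic element, in
the following two situations:
\begin{equation}\label{e:cyc}
u=e_i,\ v=e_j+e_k\quad(n_i=n_j=n_k=1),\qquad\text{or}\qquad u=e_0,\ v=e_j\quad(n_j=2).
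\end{equation}
Here $i,j,k$ are distinct and $e'$ is the sum of the remaining $e_l$.

\begin{prop}\label{p:exist}\
\begin{itemize}
\item[1)] In the first situation of \eqref{e:cyc}, $(e',u,v)$ is a test for $\O$ as soon
as $\Ob$ contains $e'+e_i$, $e'+e_j$ and $e'+e_k$.
\item[2)] If $\g$ is not of type $A_1$, $B_n$ $(n\ge2)$ or $G_2$, its subregular orbit has
a test whose degree is the Coxeter number and for which $c$ is the cyclic element.
\item[3)] The orbit $E_7(a_2)$ of $E_7$ and the orbits $E_8(a_3)$, $E_8(a_2)$ of $E_8$
have tests of degrees $14$, $20$, $24$ respectively.
\end{itemize}
\end{prop}

\begin{proof}
1) Using the torus, we see that $\Ob$ contains the three lines through $e'$ with
directions $e_i,e_j,e_k$. This gives (i).

2) In type $A$, apply 1) to any three nodes. In the other types, let $\phi$ be the
dominant short root (so $\phi=\theta$ if $\g$ is simply laced). Some $\alpha_j$ has
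coefficient $2$ in both $\theta$ and $\phi$; take $j=2$ for $C_n$, $n\ge3$, and $j=4$ for
$F_4$. Let $u=e_0$ and $v=e_j$. The element $e'+xu$ is nilpotent and is fixed by a
nontrivial inner involution, so it is not regular. By Broer \cite[Thm.\,4.9]{Br93}, the
ideal of the subregular orbit closure is generated by invariants together with the
components of an equivariant map $\psi\colon\g\to V_\phi$, homogeneous of degree the
height of $\phi$. Here $V_\phi$ is the simple module of highest weight $\phi$. As $\phi$
is the only weight of that height, $\psi(e'+yv)$ is $y^2$ times a constant vector. The
invariants of positive degree vanish on $e'+\C v$. Hence $v\in\T_{e'}\Ob$.

3) Let $d$ be the stated degree. By Johnson and Sommers \cite[Thm.\,1.3]{JS}, the ideal of
$\Ob$ is generated by the basic invariants of degree less than $d$, the partial
derivatives of the basic invariant $f_d$ of degree $d$, and, for $E_8(a_3)$, those of
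$f_{24}$. Take $e^+$ in $E_7(a_1)$, $E_8(a_2)$, $E_8(a_1)$ respectively, with dominant
characteristic $h$. Then $\theta(h)=2d-2$ and $\alpha_j(h)=2$, where $\alpha_j$ is the
simple root not orthogonal to $\theta$. Call \emph{level} the coefficient of $\alpha_j$.
Roots have level between $-2$ and $2$, and only $\pm\theta$ have level $\pm2$. Write
$e^+=e'+v$ with $e'$ of level $0$ and $v$ of level $1$, and let $u=e_0$.

If $\psi$ is an equivariant polynomial map on $\g$, homogeneous of degree $k$, the
coefficient of $x^py^q$ in $\psi(e'+xu+yv)$ has $h$-weight $2(k-pd)$ and level $q-2p$. For
invariants this gives (iii). Now let $\psi$ be the gradient of an invariant, with
$k\ge d-1$. The coefficients of $1$ and $y$ vanish, because $\theta$ is the only root of
weight at least $2d-2$. For $p\ge1$, a nonzero coefficient of $x^p$ would force $p=1$ and
would lie in $\C e_0$, although its weight is at least $-2$. So all the generators of the
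ideal restrict to elements of $(xy,y^2)$, which is (i).

Finally $e^+\notin\Ob$, and the gradients of degree greater than $d-1$ vanish at $e^+$ for
weight reasons. So $\nabla f_d(e^+)$ is a nonzero root vector for $\theta$. By (iii),
$f_d(c)=\dd f_d(e^+)(u)\ne0$, whence (ii).
\end{proof}

The \emph{height} of $\O$ is $\theta(h)$, where $h$ is its dominant characteristic.

\begin{lemma}\label{l:van}
Let $f\in\C[\g]^G$ be homogeneous of degree $d$. Then $\dd f=0$ at the points of $\O$ if
the height of $\O$ is less than $2d-2$, or if $\O$ contains a regular nilpotent element of
a Levi subalgebra $\lv$ having no basic invariant of degree $d$.
\end{lemma}

\begin{proof}
For $e\in\O$, the vector $\nabla f(e)$ has weight $2d-2$ and commutes with $\g^e$. In the
second case it thus lies in $\lv^e$, whose positive weights are twice the exponents of
$[\lv,\lv]$.
\end{proof}

\section{Consequences: the reducible cases}\label{S:csq}

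\begin{thm}\label{t:red}
Every nilpotent orbit other than the zero orbit, the regular orbit and $\Ol$ satisfies
$\RC$.
\end{thm}

We go through the types in turn. By \emph{the test of} $\kk$ we mean the one given by
Proposition~\ref{p:exist},(2) for a simple subalgebra $\kk$. It is available when $\Ob$
contains the subregular orbit of $\kk$.

\subsection*{Classical types}
Let $\lambda$ be the partition of $\O$. In the natural representation of $\fsl_d$,
$\fsp_d$ or $\fso_{d+2}$, the nonzero eigenvalues of the cyclic element $c$ are the $d$-th
roots of a nonzero number. So $\tr c^d\ne0$, and $\det c\ne0$ for $\fsl_d$.

\subsubsection*{The algebra $\fsl_n$}
Let $k=\lambda_1$, so $2\le k<n$. Apply Proposition~\ref{p:test} to the test of
$\fsl_{k+1}$ and to $f=\tr x^{k+1}$, whose differential vanishes where $x^k=0$.

\subsubsection*{The algebra $\fsp_{2n}$}
There are four cases.

(a) $\lambda_1\ge4$ and $\lambda_2\ge2$. Set $k=\lfloor\lambda_1/2\rfloor$. Then
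$\lambda\ge(2k,2,1^{2n-2k-2})$, and we use the test of $\fsp_{2k+2}$ with
$f=\tr x^{2k+2}$.

(b) $\lambda=(2k,1^{2r})$ with $k\ge2$, $r\ge1$. Apply Corollary~\ref{c:prod} to
$\fsp_{2k}\times\fsp_{2r}$. Here $\dim S=2r+2$ and $(2k-2,2,2,1^{2r-2})\le\lambda$.

(c) $\lambda_1=3$. If $n\ge4$, then $\lambda\ge(3^2,1^{2n-6})$, and we use the test of
$\fsl_4\subset\fsp_8$ with $f=\tr x^4$. If $\lambda=(3^2)$, apply Remark~\ref{r:sl} to
$\fsl_3\subset\fsp_6$. Then $e'$ has type $(2^2,1^2)$, $\dim S=4$, and the centralizer of
the triple is ${\rm O}_2\times{\rm Sp}_2$. The vector $z$ generates $\fso_2\oplus\fsp_2$
and $w^+$ generates $\C^2\otimes\C^2$. So $\dim\T_{e'}S\ge8$.

(d) $\lambda=(2^a,1^{2r})$ with $a,r\ge1$. Apply Proposition~\ref{p:cent},(2) with $e'$ of
type $(2^{a-1},1^{2r+2})$ and $x$ minimal in $\fsp_{2r+2}$.

\subsubsection*{The algebra $\fso_n$}
Call \emph{good} the partitions $(1^b)$ with $b\ge0$, the partitions $(2j+1,1^b)$ with
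$b\le2$, and $(2^2)$. For $n\le4$ all orthogonal partitions are good. For $n\ge5$ the good
ones are those excluded in Theorem~\ref{t:red}. Let $\lambda$ not be good; we argue by
induction on $n$.

Write $\lambda=(\nu,\mu)$, where $\nu=(\lambda_1)$ if $\lambda_1$ is odd and
$\nu=(\lambda_1,\lambda_1)$ otherwise. Decompose an element of $\O$ accordingly as $e'+x$
with $x\in\fso_{|\mu|}$. The kernel of ${\rm ad}(e'+x)$ in $\C^{|\nu|}\otimes\C^{|\mu|}$
has dimension $\sum_{i,j}\min(\nu_i,\mu_j)=\sum_{i,j}\mu_j$, as does the kernel of
${\rm ad}\,e'$. So the dimension condition of Proposition~\ref{p:cent},(2) holds, and we
may assume that $\mu$ is good. If $\lambda_1=2$, then $\lambda$ is $(2^2,1^b)$ or $(2^4)$,
and $\O$ is little. The other possibilities are listed below, with $k\ge1$ in (a)--(d) and
$k\ge2$ in (e)--(g). Recall that the differential of the Pfaffian $\Pf$ vanishes on matrices
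of corank at least $4$, and that $\Pf$ restricts to $\pm\det$ on $\fsl_d\subset\fso_{2d}$.

(a) $\lambda_1=2k+1$ and $\lambda_2\ge3$. Use the test of $\fso_{2k+4}$, whose subregular
orbit is $(2k+1,3)$, with $f=\tr x^{2k+2}$.

(b) $\lambda=(2k+1,2^2)$. The slice at $(2k+1,1^4)$ has dimension $2$ and contains the
nilpotent cones of both factors of $\fso_4$. Apply Proposition~\ref{p:cent},(1).

(c) $\lambda=(2k+1,1^3)$. As $\lambda\ge(k+1,k+1,1^2)$, we may use the test of
$\fsl_{k+2}$ with $f=\Pf$.

(d) $\lambda=(2k+1,1^b)$ with $b\ge4$. Let $e'$ be regular in $\fso_{2k-1}$, so that
$\dim S=2b+2$. The space $\T_{e'}\Nc(\fso_{2k+1})$ contains the orthogonal of
$\fso_{2k-1}$ in $\fso_{2k+1}$. By ${\rm SO}_{b+2}$-stability, $\T_{e'}S$ contains
$\fso_{b+2}\oplus\C^{b+2}$, of dimension $\binom{b+3}2\ge4b+4$.

(e) $\lambda=(2k,2k)$. Some $e\in\O$ is regular in a subalgebra $\kk^+=\fsl_{2k}$, and we
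write its cyclic element as $c^+=e+e_0$. Choose $\kappa$ so that
$f=\tr x^{2k}+\kappa\Pf$ vanishes at $c^+$. As in Lemma~\ref{l:van}, $\nabla f(e)$ lies in
the highest root space of $\kk^+$. Its pairing with $e_0$ is $f(c^+)=0$, so
$\nabla f(e)=0$. Let $\kk^-$, $c^-$ be the images of $\kk^+$, $c^+$ under a reflection of
$\C^{4k}$. The Pfaffian changes sign, so $f(c^-)=2\tr(c^+)^{2k}\ne0$. The subregular orbit
of $\kk^-$ has type $(2k-1,2k-1,1^2)$ and lies in $\Ob$. Use the test of $\kk^-$ with $f$.

(f) $\lambda=(2k,2k,2^2)$. Then $\O$ contains the orbit $(2k,2)$ of a subalgebra
$\fsl_{2k+2}$. Choose three nodes of its affine diagram so that $e'$ has type
$(2k-2,2,2)$ in $\fsl_{2k+2}$. Adding back one node gives the type $(2k,2)$ or a type with
parts $2k-2$ and $4$. Proposition~\ref{p:exist},(1) provides a test, which we use with
$f=\Pf$.

(g) $\lambda=(2k,2k,2j+1,1^b)$ with $0\le j<k$ and $b\ge0$. Let
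$\kk=\fso_{4k+b}\times\fso_{2j+1}$, and let $y$ be regular nilpotent in the second factor.
Then $\Ob$ contains $y+\Nc(\fsl_{2k})$. Let $e'$ be the sum of $y$ and a regular nilpotent
element of $\fsl_{2k-1}$. We have $\dim S=2b+4$, while the codimension computed in $\kk$
is $2b+2$. Under ${\rm O}_2\times{\rm O}_{b+2}$, the vectors $z$ and $w^+$ of
Remark~\ref{r:sl} generate $\fso_2\oplus\fso_{b+2}$ and $\C^2\otimes\C^{b+2}$.
Lemma~\ref{l:sub} gives $\dim\T_{e'}S\ge\binom{b+4}2+2\ge4b+8$.

\subsection*{Exceptional types}
Appendix~\ref{app} assigns a criterion to each orbit. The algebra $E_6$ is treated before
$E_8$. Two things remain to be supplied: an invariant $f$ of degree $d$ with $f(c)\ne0$
for each test that is used, and the arguments for the orbits marked $*$.

By (ii) and (iii), some basic invariant of degree divisible by $d$ is nonzero at $c$. Its
degree can only be $d$, unless $d=6$, or $\g=E_8$ and $d\in\{8,12\}$.

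For $d=6$ we use $\kk=\fsp_6\subset F_4\subset E_6\subset E_7$. Up to trivial summands, the
smallest nontrivial $\g$-module restricts to one or two copies of
$\bigwedge^2\C^6\oplus\C^6\oplus\C^6$. Scale $c$ so that its eigenvalues on $\C^6$ are the
sixth roots of unity. Then $c^6$ has trace $-156+12\ne0$ on this sum, and $f=\tr x^6$ will
do.

Let $\g=E_8$ and $d\in\{8,12\}$. If $f_d(c)=0$, then $f_{24}$ is the only basic invariant
which is nonzero at $c$. The same holds for a regular eigenvector of a regular element of
order $24$ of the Weyl group, and such elements exist \cite{Sp}. So the semisimple element
$c$ would be regular in $\g$. This is absurd, since $c$ lies in $D_5$ or $F_4$, hence in
$E_6$, and commutes with a subalgebra $\fsl_3$.

We turn to the orbits marked $*$.

(a) \emph{$\tilde A_1$ in $G_2$.} The slice at the minimal orbit is the surface whose
coordinate ring is generated by the forms of degrees $2$ and $3$ in two variables
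\cite[\S1.8]{FJLS}. Its embedding dimension is $7$, so \eqref{e:T} holds.

(b) \emph{$A_2$, $\tilde A_2$, $B_2$ in $F_4$.} These are regular in subalgebras of types
$A_2$, $\tilde A_2$, $A_3$. In Remark~\ref{r:sl}, $e'$ lies in $A_1$, $\tilde A_1$, $A_2$,
and $\dim S=14,8,6$. The vector $z$ generates the reductive centralizer, of type $C_3$,
$A_3$, $A_2$. In the first case $w^+$ generates the $14$-dimensional space of weight $-1$.
In the third it generates a $6$-dimensional module, as
$\g=\fsl_3\oplus\fsl_3\oplus(3\otimes\bar6)\oplus(\bar3\otimes6)$. So $\dim\T_{e'}S$ is at
least $21+14$, $15+2$, $8+6$, and \eqref{e:T} holds.

(c) \emph{$(A_5)'$ in $E_7$.} This orbit contains the orbit $(6,1^2)$ of $\kk=\fsl_8$. Take
$e'$ of type $(5,1^3)$. Then $\dim S=8$, and the codimension in $\kk$ is $6$. Under
${\rm GL}_3$ the vectors $z,w^+,w^-$ generate a space of dimension $9+3+3$. By
Lemma~\ref{l:sub}, $\dim\T_{e'}S\ge17$.

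(d) \emph{$C_3$ in $F_4$, $A_5$ in $E_6$, $E_7$ in $E_8$.} Apply Corollary~\ref{c:prod},
with $\kk_1$ of the type named and $\kk_2=\fsl_2$ its centralizer. Here $\dim S=4$, and
$e'+x$ lies in $F_4(a_3)$, $A_4+A_1$, $E_8(b_4)$ respectively, hence in $\Ob$.

(e) \emph{$D_7$ in $E_8$.} Apply Proposition~\ref{p:exist},(1) to three end nodes of the
affine diagram of $D_8\subset E_8$. The three elements are regular in subalgebras of types
$D_7$, $A_7$, $A_7$. They lie in the orbits $D_7$, $A_7$ and $E_6(a_1)$, hence in $\Ob$. We
get a test of degree $14$, and Lemma~\ref{l:van} applies because the height is $22$.

(f) \emph{$F_4(a_2)$ in $F_4$.} In $B_4\subset F_4$ take $e'=e_1+e_2+e_3$, $u=e_0$ and
$v=e_4$, as in \eqref{e:cyc}. The element $e'+u$ is regular in $D_4$, so it lies in the
orbit $B_3\subset\Ob$. The element $e'$ lies in the orbit $B_2$, so its triple is principal
in a Levi subalgebra $\lv$ of type $B_2$. The vector $v$ has the odd $h'$-weight $-3$, so
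it is orthogonal to $\lv$. Since $\Ob$ contains the orbits $B_3$ and $C_3$,
Proposition~\ref{p:levi},(1) gives $v\in\T_{e'}\Ob$. We get a test of degree $8$, and
Lemma~\ref{l:van} applies because the height is $10$.

This completes the proof of Theorem~\ref{t:red}. \qed

\section{The orbit attached to the long roots}\label{S:long}

From now on $\O=\Ol$ and $\kk=\g_{\rm long}$. In view of Theorem~\ref{t:red} and of the
known case of the nilpotent cone, Theorem~\ref{t:main} follows from the next statement.

\begin{thm}\label{t:long}
If $\g$ is not simply laced, then $\J_m(\overline{\Ol})$ is irreducible for all $m$.
\end{thm}

\subsection*{Type $C$}
Let $E_{n,m}$ be the set of $X\in\fsp_{2n}(\C[t]/(t^{m+1}))$ with $X^2=0$. It contains
$\J_m(\Ob)$. We show by induction on $n+m$ that it is the closure of $\J_m(\O)$. This is
known for $m=0$, and for $n=1$, where $\Ob=\Nc(\fsl_2)$. Let $n\ge2$ and $m\ge1$. If
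$X\in E_{n,m}$ preserves a free nondegenerate submodule of rank $2$, it is
$\J_m(G)$-conjugate to an element of $E_{1,m}\times E_{n-1,m}$. By induction it then lies
in the closure of $\J_m(\O)$. So it suffices to show that such $X$ are dense in $E_{n,m}$.

If $X(0)\ne0$, choose $w$ such that $\langle w,Xw\rangle$ is a unit. Then $w$ and $Xw$ span
a submodule of the required kind.

The elements with $X(0)=0$ are the $tY$, where $Y\in\g[t]$ has degree less than $m$ and
$Y^2=t^{m-1}D$ for a polynomial matrix $D$. They form a set isomorphic to
$E_{n,m-2}\times\g$ (to $\g$ if $m=1$), which is irreducible by induction. The matrix $D$
is self-adjoint, so $D(0)$ has at most $n$ distinct eigenvalues. It has exactly $n$ on an
open subset. This subset is nonempty: take the direct sum of the matrices
$\left(\begin{smallmatrix}0&1\\ c_it^{m-1}&0\end{smallmatrix}\right)$ with distinct $c_i$.
For $Y$ in this subset, Hensel's lemma applied to $D$ splits $\C[[t]]^{2n}$ into $n$
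mutually orthogonal $Y$-stable summands of rank $2$. This proves Theorem~\ref{t:long} in
type $C$.

\subsection*{A local complete intersection above $\Ob$}
Let $\g$ be of type $B_n$, $G_2$ or $F_4$, and of rank $\ell$. Lists of three values will
refer to these types, in this order. Let $B=TU$ be a Borel subgroup, $\h={\rm Lie}\,T$, and
let $K\supset T$ be the connected subgroup with Lie algebra $\kk$. Let $V$ be the simple
module whose nonzero weights are the short roots, with weight vectors $v_\beta$. Its zero
weight space $R_0$ has dimension $s=1,1,2$, and the annihilator of $R_0$ in $\g$ is $\kk$.
For $F_4$, we realize $V$ as the traceless Hermitian $3\times3$ matrices over the complex
octonions, and $R_0$ as the diagonal ones.

Let $Y$ be the closure of $G.R_0$ in the Grassmannian of $s$-dimensional subspaces of $V$.
Let $\mathcal R$ be the tautological bundle on $Y$, and $L=\det\mathcal R$. Then $Y$ is
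smooth, its Picard group is generated by $L$, and
$$\omega_Y=L^{\iota},\qquad\iota=2n+1,\ 7,\ 9.$$
For $s=1$ this is clear, since $Y=\mathbb P(V)$; there are two orbits, the closed one
being a quadric. For $F_4$ it is a theorem of Iliev and Manivel \cite{IM}, who also show
that there are four orbits, of codimensions $0,1,2,4$. The open orbit is affine, so in all
cases its complement is an irreducible divisor. Set
$$\tilde\g=\{(R,X)\in Y\times\g\;;\;XR=0\},$$
and let $\pi\colon\tilde\g\to\g$ be the projection. We keep the names $\mathcal R$ and $L$
for pull-backs.

\begin{lemma}\label{l:bundle}
The variety $\tilde\g$ is a vector bundle over $Y$, its canonical bundle is $L^2$, and
$\pi$ is projective and birational.
\end{lemma}

\begin{proof}
There is a unique $B$-stable subspace $R_1\subset V$ of dimension $s$. Its stabilizer $P$
maps onto ${\rm GL}(R_1)$. The variety $G/P$ is a quadric or $F_4/P_3$. It has dimension
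$2n-1,5,20$, that is $\dim Y-s^2$, and index $2n-1,5,7$, that is $\iota-2$. So the
annihilator of $R_1$ has dimension $\dim P-s^2=\dim\kk$. Every orbit closure in $Y$
contains $R_1$. By semicontinuity the annihilators have constant dimension, and they form a
bundle $\mathcal K$.

The group $P$ acts on $\det\mathcal K_{R_1}$ as it does on $\det{\rm Lie}\,P$. So
$\det\mathcal K$ restricts to $\omega_{G/P}$, whence $\det\mathcal K=L^{\iota-2}$ and
$\omega_{\tilde\g}=\omega_Y\otimes(\det\mathcal K)^{-1}=L^2$. Finally, a regular semisimple
$X$ has exactly one preimage, given by its kernel in $V$.
\end{proof}

Let $W_K\subset W$ be the Weyl groups of $K$ and $G$. The basic invariants of $W_K$ can be
chosen to span a $W$-module isomorphic to $\C^{\ell-s}\oplus R_0$, with trivial action on
the first summand. For $s=1$ the second summand is spanned by the product of the positive
short roots. For $F_4$ it is spanned by the two quartic generators, on which
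$W/W_K=\mathfrak S_3$ acts by its reflection representation. No weight of $V$ is twice a
root, so by Broer's restriction theorem \cite{Br95} every $W$-equivariant polynomial map
$\h\to R_0$ extends to a $G$-equivariant polynomial map $\g\to V$. We obtain homogeneous
$p_1,\dots,p_{\ell-s}\in\C[\g]^G$ and a homogeneous equivariant map $\Phi\colon\g\to V$
whose restrictions to $\h$ give the basic invariants of $W_K$.

Since $G.(\{R_0\}\times\h)$ is dense in $\tilde\g$, we have $\Phi(X)\in R$ for all
$(R,X)\in\tilde\g$. In particular the $p_i$ and the $s$ components of $\Phi$ restrict to
basic invariants of $\kk$. The subscheme of $\g$ defined by the $p_i$ and $\Phi$ therefore
contains $\Ob$. It is closed and $G$-stable, and it meets $\h$ only at $0$, so it consists
of nilpotent elements. Let $Z\subset\tilde\g$ be its scheme-theoretic preimage. Thus $Z$ is
the zero scheme of a section of the rank $\ell$ bundle $\C^{\ell-s}\oplus\mathcal R$.

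\begin{lemma}\label{l:lci}
The scheme $Z$ is a connected local complete intersection of codimension $\ell$ in
$\tilde\g$, and there is a $G$-equivariant isomorphism $\omega_Z\simeq L^3$.
\end{lemma}

\begin{proof}
Each fiber $Z_R$ is a closed cone in $\mathcal K_R$, so $Z$ is connected. This cone
consists of nilpotent elements, so its codimension is at least the dimension of any toral
subalgebra of $\mathcal K_R$. Over the open orbit the codimension is $\ell$.

For a short root $\beta$, the limit of $\exp(xe_\beta)R_0$ as $x\to\infty$ is
$\C v_\beta\oplus\ker(e_\beta|_{R_0})$. It lies in the boundary divisor, because the
invariant quadratic form of $V$ is degenerate on it, and it is annihilated by
$\ker\beta\subset\h$. By semicontinuity, $Z_R$ has codimension at least $\ell-1$ over the
dense orbit of this divisor. For $F_4$, the space $R_1$ is annihilated by a plane in $\h$,
so every $Z_R$ has codimension at least $2=\ell-2$.

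Hence $Z$ has codimension $\ell$, and adjunction gives $\omega_Z=L^2\otimes L$. The
isomorphism comes from $Y$, so it is equivariant, $G$ being semisimple.
\end{proof}

\subsection*{An integral}
Let $U_K=U\cap K$, with Lie algebra $\uu_K$. Let $\xi$ span $\bigwedge^sR_0$ and let $\eta$
span $\bigwedge^{\rm top}\uu_K$. On all $G$-modules we use Hermitian norms invariant under
a fixed maximal compact subgroup.

Fix $r\in R_0$ general. The orbit $U.r\simeq U/U_K$ is closed in the affine space of the
vectors
$$v=r+\sum_\beta x_\beta v_\beta\qquad(\beta\text{ short and positive}).$$
It has the same dimension, so it fills this space. We use the $x_\beta$ as coordinates on
$U/U_K$. Lebesgue measure $\dd x$ is $U$-invariant.

\begin{lemma}\label{l:int}
The integral $\displaystyle I=\int_{U/U_K}\|g\xi\|^{-6}\,\|g\eta\|^{-2}\,\dd x$ converges.
\end{lemma}

\begin{proof}
Order the variables by decreasing height of $\beta$, breaking ties arbitrarily, and order
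monomials lexicographically. Call them $x_1>\dots>x_k$.

\smallskip\noindent
{\bf Step 1.} We describe some coordinates of $g\eta$ and $g\xi$, for $g\in U$.

The space $g\uu_K$ has a basis $e_\alpha+\sum_\beta M_{\beta\alpha}e_\beta$, where $\alpha$
runs over the long and $\beta$ over the short positive roots. Up to sign, the coordinates of
$g\eta$ include $1$ and all the minors of $M$. Give $x_\gamma$ the weight $\gamma$. By
$T$-equivariance $M_{\beta\alpha}$ is a polynomial of weight $\beta-\alpha$. So it is zero
unless $\beta-\alpha$ is a sum of short positive roots. If $\beta-\alpha$ is a short
positive root, the linear part of $M_{\beta\alpha}$ is nonzero, as
$[e_{\beta-\alpha},e_\alpha]\ne0$, and its leading monomial is $x_{\beta-\alpha}$.

If $s=1$, we may take $g\xi=v$. For $F_4$, we may take $g\xi=v\wedge(v^2)_0$, where
$(v^2)_0$ is the traceless part of the square. We have
$$v^2=r^2+\sum_\beta(\lambda_\beta x_\beta+q_\beta)v_\beta,\qquad
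q_\beta=\sum_{\delta+\delta'=\beta}c_{\delta\delta'}x_\delta x_{\delta'}.$$
The three off-diagonal entries of a Hermitian matrix divide the short roots into three
classes. Writing roots as $abcd$ in the basis of simple roots, the class is given by $(c,d)$
modulo $2$. The scalar $\lambda_\beta$ is the sum of the two corresponding eigenvalues of
$r$, so $\lambda_\beta=\lambda_\gamma$ exactly when $\beta$ and $\gamma$ are in the same
class. All the $c_{\delta\delta'}$ are nonzero: the product of two distinct off-diagonal
spaces is nonzero, and $W$ is transitive on the pairs of short roots whose sum is a short
root. The coordinate of $g\xi$ on $v_\beta\wedge v_\gamma$ is
$$P_{\beta,\gamma}=(\lambda_\gamma-\lambda_\beta)x_\beta x_\gamma
+x_\beta q_\gamma-x_\gamma q_\beta .$$
The coordinates on $r\wedge(r^2)_0$ and on $v_\beta\wedge(r^2)_0$ are $1$ and $x_\beta$.
Hence, in all three types, $\|g\xi\|$ is at least a positive constant times $1+\|x\|$.

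\smallskip\noindent
{\bf Step 2.} There is a polynomial $F$ with leading monomial $x_1^2\cdots x_k^2$ which is
the product of two coordinates of $g\eta$ and at most five coordinates of $g\xi$.

For $B_n$, let $\Delta$ be the minor of $M$ with rows $\varepsilon_i$ and columns
$\varepsilon_i-\varepsilon_{i+1}$, $1\le i<n$. This submatrix is diagonal, so $\Delta$ is a
nonzero multiple of $x_{\varepsilon_2}\cdots x_{\varepsilon_n}$. Take
$F=(\Delta x_{\varepsilon_1})^2$.

For $G_2$, with simple roots $\alpha$ long and $\beta$ short, take
$F=(M_{\alpha+\beta,\alpha}\,x_{\alpha+\beta}\,x_{\alpha+2\beta})^2$.

For $F_4$, let $\Delta$ be the minor of $M$ with the following rows and columns.
$$
\begin{array}{r|cccccc}
\text{row}&0111&0121&1110&1221&1231&1232\\
\text{column}&0100&0120&1000&1100&1120&0122\\ \hline
\text{difference}&0011&0001&0110&0121&0111&1110
\end{array}
$$
For weight reasons, the only nonzero entry above the diagonal is $M_{1110,1100}$, a
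multiple of $x_{0010}$. The opposite entry $M_{1221,1000}$ has weight $0221$. It involves
only variables of height at most $3$, because $0221-0121$ is not a sum of short positive
roots. Hence $\Delta$ has the leading monomial
$$x_{0011}\,x_{0001}\,x_{0110}\,x_{0121}\,x_{0111}\,x_{1110}.$$
The roots $1221$ and $1121$ are in the same class, and $q_{1121}$ is a combination of
$x_{1111}x_{0010}$ and $x_{1110}x_{0011}$. So the leading monomial of $P_{1221,1121}$ is
$x_{1221}x_{1111}x_{0010}$. The three remaining short positive roots $1232$, $1231$, $1121$
lie in distinct classes, so for any two of them $P_{\beta,\gamma}$ has leading monomial
$x_\beta x_\gamma$. Take
$$F=\Delta^2\,P_{1221,1121}^2\,P_{1232,1231}\,P_{1232,1121}\,P_{1231,1121}.$$

\smallskip\noindent
{\bf Step 3.} Let $0<\epsilon<1/(2k)$; the letter $C$ will denote various constants. By
Steps 1 and 2, $\max(1,|F|)\le C\|g\xi\|^5\|g\eta\|^2$. So the integrand of $I$ is at most
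$C(1+\|x\|)^{-1}|F|^{\epsilon-1}$. By the Cauchy--Schwarz inequality,
$$\int_{|y|\le\rho}|(y-a)(y-b)|^{\epsilon-1}\,\dd y\le C\rho^{2\epsilon}$$
uniformly in $a,b\in\C$, where $\dd y$ is area measure. Now $F$ is quadratic in $x_1$, and
the coefficient of $x_1^2$ has leading monomial $x_2^2\cdots x_k^2$. Integrating
successively over $x_1,\dots,x_k$, we find that the integral of $|F|^{\epsilon-1}$ over the
polydisc of radius $\rho$ is at most $C\rho^{2k\epsilon}$. A dyadic decomposition gives
$I\le C\sum_{j\ge0}2^{j(2k\epsilon-1)}<\infty$.
\end{proof}

We can now apply the classical description of rational singularities by square-integrable
forms.

\begin{prop}\label{p:rat}
The scheme $Z$ is a variety with rational singularities, and $\pi(Z)=\Ob$.
\end{prop}

\begin{proof}
Over the open orbit of $Y$, the scheme $Z$ is a homogeneous bundle with fiber $\Nc(\kk)$,
so it is reduced and irreducible there. Let $Z_1$ be the closure of this part; then
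$\pi(Z_1)=\Ob$. Put $\mathcal M=G\times_{TU_K}\uu_K$. The morphism $\mathcal M\to Z_1$,
$(g,X)\mapsto(gR_0,gX)$, is dominant and generically finite.

The weights of $T$ on $\g/(\h+\uu_K)\oplus\uu_K$ add up to zero. So $\mathcal M$ carries a
nowhere vanishing $G$-invariant form $\Omega$ of top degree. Through $\omega_Z\simeq L^3$,
the invariant section $(g\xi)^{\otimes3}$ defines an invariant top form on the dense orbit
of $\mathcal M$, hence a constant multiple of $\Omega$.

Let $\sigma$ generate $\omega_Z$ near a point $z\in Z_1$. Over a small analytic
neighborhood of $z$, both $\|gX\|$ and the norm of $\sigma$ as a section of $L^3$ are
bounded. So the integral of $|\sigma|^2$ over the smooth part of $Z_1$ in this neighborhood
is at most a constant times
\begin{equation}\label{e:M}
\int_{\mathcal M}e^{-\|gX\|^2}\,\|g\xi\|^{-6}\,|\Omega|^2 .
\end{equation}
The maximal compact subgroup preserves the integrand and is transitive on $G/B$. It is
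therefore enough to integrate over the fiber $U\times_{U_K}\uu_K$ of $\mathcal M\to G/B$.
This fiber is an affine space, on which $\Omega$ induces a constant multiple of
$\dd x\,\dd X$. The Gaussian integral of $e^{-\|gX\|^2}$ over $\uu_K$ is a constant times
$\|g\eta\|^{-2}$. Thus \eqref{e:M} is a constant times $I$, which is finite by
Lemma~\ref{l:int}.

Let $\rho\colon\tilde Z\to Z_1$ be a resolution, and let $\mathcal I$ be the ideal of $Z_1$
in $Z$. A locally square-integrable rational form of top degree on $\tilde Z$ has no pole.
So the restriction of $\sigma$ to $Z_1$ is, near $z$, a section of
$$\rho_*\omega_{\tilde Z}\subset\omega_{Z_1}={\rm Ann}(\mathcal I)\,\omega_Z .$$
This means that some local section of ${\rm Ann}(\mathcal I)$ equals $1$ on $Z_1$. It is a
unit at $z$, so $\mathcal I=0$ near $z$. Thus $Z_1$ is open and closed in $Z$. By
connectedness $Z=Z_1$, and $\rho_*\omega_{\tilde Z}=\omega_Z$. As $Z$ is Cohen--Macaulay,
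it has rational singularities by Kempf's criterion \cite[Thm.\,5.10]{KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:long} in types $B_n$, $G_2$, $F_4$]
By Lemma~\ref{l:lci}, Proposition~\ref{p:rat} and Theorem~\ref{t:Mus}, the scheme $\J_m(Z)$
is irreducible, and $\pi$ maps it to $\J_m(\Ob)$. We claim that this map is surjective.
Extend a given $m$-jet of $\Ob$ to an arc $\Spec\C[[t]]\to\g$ whose generic point lies in
the open set over which $\pi$ is an isomorphism. As $\pi$ is proper, the arc lifts to
$\tilde\g$. The $p_i$ and $\Phi$ vanish on it modulo $t^{m+1}$. So the truncation of the
lift is an $m$-jet of $Z$ which maps to the given jet.
\end{proof}

\section{Applications, remarks and comments}\label{S:app}

\subsection*{Applications}
Jet schemes commute with products, so Theorem~\ref{t:main} also settles the reductive case.

\begin{cor}
Let $\O$ be a nilpotent orbit of a reductive Lie algebra and let $m\ge1$. Then $\J_m(\Ob)$
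is irreducible if and only if the factor of $\O$ in each simple ideal is zero, regular or
$\Ol$. In particular, this property does not depend on $m$.
\end{cor}

\begin{cor}
If $\g$ is simple and not simply laced, then $\overline{\Ol}$ is not a complete intersection
and all its jet schemes are irreducible. Its log canonical threshold in $\g$ equals its
codimension.
\end{cor}

\begin{proof}
Combine Theorem~\ref{t:long} with \cite{Na} and with the formula
${\rm lct}(\g,X)=\dim\g-\sup_m\dim\J_m(X)/(m+1)$ of \cite{Mu2}.
\end{proof}

This answers the second question of Moreau and Yu recalled in the introduction. Following a
suggestion of Brion, they proposed to reprove Namikawa's theorem by exhibiting reducible jet
schemes. For simple $\g$, this strategy succeeds for all nonzero nonregular orbits except
$\Ol$.

\subsection*{Counter-examples}
Both examples below can be checked without Theorem~\ref{t:main}.

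\begin{ex}
According to \cite[Thm.\,5.6]{MY}, the condition $\RC_2(1)$, which is \eqref{e:T}, is
preserved by induction. Let $\O$ be the orbit $(5,1^2)$ of $\fso_7$, of dimension $16$. It
is induced from the minimal orbit of $\mathfrak{gl}_3$, which is little. We check that
$\dim G.e'+\dim\T_{e'}\Ob\le31$ for all $e'\in\Ob\setminus\O$, so that \eqref{e:T} fails.

This is clear if $\dim G.e'\le10$, since $\dim\g=21$. The other two orbits are $(3,2^2)$
and $(3^2,1)$, of dimensions $12$ and $14$. They consist of matrices of rank $4$. Now $\Ob$
lies in the variety of elements of rank at most $4$, which is smooth of dimension $18$ at
such points. This settles $(3,2^2)$. For $(3^2,1)$, that variety contains the span of the
triple $(e',h',f')$, while $f'\notin\T_{e'}\Ob$ because the Killing quadratic form vanishes
on $\Ob$. So $\dim\T_{e'}\Ob\le17$.

The gap in \cite{MY} is in the proof of Lemma 5.12 there. It uses that a nonzero function
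with a zero cuts out a subset of codimension one, on a set which is only known to be
constructible. Theorem~\ref{t:red} shows that the reducibility statements of
\cite[Thm.\,6.5 and 6.7]{MY} are nevertheless true for simple $\g$. We make no claim about
the condition $\RC_2(m)$ in those theorems.
\end{ex}

\begin{ex}
Let $\O$ be the orbit $(3^2)$ of $\fsl_6$. The three lines through the elementary matrix
$E_{12}$ with directions $E_{23}$, $E_{34}$, $E_{41}$ lie in $\Ob$. So
$\gamma=E_{12}+t(E_{23}+E_{34}+E_{41})$ is a $1$-jet of $\Ob$. The polynomial $\tr x^4$ and
its differential vanish on $\Ob$, and $\tr\gamma^4=4t^3$. By \eqref{e:ord}, the jet $\gamma$
is not principal. Hence $\J_1(\Ob)$ is reducible, contrary to \cite[Rem.\,6.6,(2)]{MY}.
\end{ex}

\subsection*{Questions}
Our arguments concern the underlying topological spaces. They do not show whether
$\J_m(\overline{\Ol})$ is reduced, and they do not give the number of components in the
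reducible cases.

\appendix
\section{Tables for exceptional types}\label{app}

The tables contain every nilpotent orbit except the zero orbit, the regular orbit and $\Ol$.
The left column names the criterion which gives $\RC$.

\begin{itemize}
\item ``little'': \eqref{e:T} with $e'=0$.
\item M: Proposition~\ref{p:min}.
\item C$(G.e',\cc)$: Proposition~\ref{p:cent},(2). The orbit $C.x$ and the equality
$\dim\O=\dim G.e'+\dim C.x$ are given in brackets.
\item L$(\lv;N)$: Proposition~\ref{p:levi},(2), where $N$ is the resulting bound on
$\dim\O$. The subalgebras $\m$ have the following types.
$$
\begin{array}{c|l}
\lv&\m\\ \hline
A_1&A_2,\ 2A_1\\
A_2&A_3,\ A_2+A_1\\
A_2+A_1&A_4,\ A_3+A_1,\ 2A_2,\ A_2+2A_1\\
2A_2&A_5,\ A_3+A_2,\ 2A_2+A_1\\
A_4+A_1&A_6,\ E_6,\ D_5+A_1,\ A_5+A_1,\ A_4+A_2,\ A_4+2A_1
\end{array}
$$
\item I$_d(\kk,\O_0)$: Proposition~\ref{p:test}, with the test of degree $d$ which
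Proposition~\ref{p:exist},(2) or (3) provides for an orbit of $\kk$. Here $\O_0$ is the
$G$-orbit containing that orbit. Each listed orbit has $\O_0$ in its closure and has height
less than $2d-2$. The two orbits marked $\dagger$ are exceptions to the height bound, and for
them the second case of Lemma~\ref{l:van} applies.
\item $*$: the individual arguments of Section~\ref{S:csq}.
\end{itemize}

\renewcommand{\arraystretch}{1.25}

\subsection*{Type $G_2$}
The orbit $A_1$ is little, and $\tilde A_1$ is marked $*$.

\subsection*{Type $F_4$}\
\begin{center}
\begin{tabular}{p{3.7cm}|p{11cm}}
M & $A_1$, $\tilde A_1$, $A_1+\tilde A_1$, $A_2+\tilde A_1$, $\tilde A_2+A_1$\\ \hline
I$_6(C_3,C_3(a_1))$ & $C_3(a_1)$, $F_4(a_3)$\\ \hline
I$_{12}(F_4,F_4(a_1))$ & $F_4(a_1)$\\ \hline
$*$ & $A_2$, $\tilde A_2$, $B_2$, $C_3$, $F_4(a_2)$
\end{tabular}
\end{center}

\subsection*{Type $E_6$}\
\begin{center}
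\begin{tabular}{p{3.7cm}|p{11cm}}
M & $A_1$, $2A_1$, $3A_1$, $A_2+A_1$, $A_2+2A_1$, $2A_2+A_1$\\ \hline
L$(A_1;49)$ & $A_2$, $2A_2$\\ \hline
L$(A_2;59)$ & $A_3$, $A_3+A_1$, $D_4(a_1)$\\ \hline
I$_5(A_4,A_3)$ & $D_4{}^\dagger$\\ \hline
I$_6(C_3,A_3+A_1)$ & $A_4$, $A_4+A_1$\\ \hline
I$_8(D_5,D_5(a_1))$ & $D_5(a_1)$, $E_6(a_3)$\\ \hline
I$_{12}(F_4,D_5)$ & $D_5$, $E_6(a_1)$\\ \hline
$*$ & $A_5$
\end{tabular}
\end{center}

\subsection*{Type $E_7$}\
\begin{center}
\begin{tabular}{p{3.7cm}|p{11cm}}
little & $A_1$, $2A_1$, $(3A_1)''$, $(3A_1)'$, $A_2$\\ \hline
M & $4A_1$, $A_2+A_1$, $A_2+2A_1$, $2A_2+A_1$, $D_4+A_1$, $A_5+A_1$\\ \hline
C$(A_2,A_5)$ & $2A_2$ [$(3,1^3)$, $84=66+18$], \ $A_2+3A_1$ [$(2^3)$, $84=66+18$]\\ \hline
L$(A_2;98)$ & $A_3$, $(A_3+A_1)''$, $(A_3+A_1)'$, $A_3+2A_1$, $D_4(a_1)$, $D_4$,
$D_4(a_1)+A_1$, $A_3+A_2$\\ \hline
L$(A_2+A_1;103)$ & $(A_5)''$\\ \hline
I$_6(C_3,(A_3+A_1)')$ & $A_3+A_2+A_1$, $A_4$, $A_4+A_1$, $A_4+A_2$\\ \hline
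I$_8(D_5,D_5(a_1))$ & $D_5(a_1)$, $D_5(a_1)+A_1$, $D_6(a_2)$, $E_6(a_3)$, $E_7(a_5)$,
$A_6$\\ \hline
I$_{10}(D_6,D_6(a_1))$ & $E_6{}^\dagger$\\ \hline
I$_{12}(F_4,D_5)$ & $D_5$, $D_5+A_1$, $D_6(a_1)$, $E_7(a_4)$, $D_6$, $E_6(a_1)$,
$E_7(a_3)$\\ \hline
I$_{14}(E_7,E_7(a_2))$ & $E_7(a_2)$\\ \hline
I$_{18}(E_7,E_7(a_1))$ & $E_7(a_1)$\\ \hline
$*$ & $(A_5)'$
\end{tabular}
\end{center}

\subsection*{Type $E_8$}\
\begin{center}
\begin{tabular}{p{3.7cm}|p{11cm}}
little & $A_1$, $2A_1$, $3A_1$, $A_2$\\ \hline
M & $4A_1$, $A_2+A_1$, $A_2+2A_1$, $A_2+3A_1$, $2A_2+A_1$, $2A_2+2A_1$, $A_3+A_2+A_1$,
$D_4+A_1$, $A_4+A_1$, $2A_3$, $A_4+2A_1$, $A_4+A_3$, $A_5+A_1$, $E_6+A_1$\\ \hline
C$(A_2,E_6)$ & $2A_2$ [$A_2$, $156=114+42$]\\ \hline
C$(D_4(a_1),D_4)$ & $D_4(a_1)+A_2$ [$(3^2,1^2)$, $184=166+18$]\\ \hline
C$(A_4,A_4)$ & $A_4+A_2$ [$(3,1^2)$, $194=180+14$],\newline
$A_4+A_2+A_1$ [$(3,2)$, $196=180+16$]\\ \hline
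L$(A_2;180)$ & $A_3$, $A_3+A_1$, $A_3+2A_1$, $D_4(a_1)$, $D_4$, $D_4(a_1)+A_1$, $A_3+A_2$,
$A_4$\\ \hline
L$(2A_2;201)$ & $A_5$\\ \hline
L$(A_4+A_1;216)$ & $E_6$\\ \hline
I$_8(D_5,D_5(a_1))$ & $D_5(a_1)$, $D_5(a_1)+A_1$, $D_4+A_2$, $E_6(a_3)$, $D_5(a_1)+A_2$,
$D_6(a_2)$, $E_6(a_3)+A_1$, $E_7(a_5)$, $E_8(a_7)$, $A_6$, $A_6+A_1$\\ \hline
I$_{12}(F_4,D_5)$ & $D_5$, $D_5+A_1$, $D_6(a_1)$, $E_7(a_4)$, $E_6(a_1)$, $D_5+A_2$, $D_6$,
$D_7(a_2)$, $A_7$, $E_6(a_1)+A_1$, $E_7(a_3)$, $E_8(b_6)$, $D_7(a_1)$, $E_8(a_6)$\\ \hline
I$_{14}(E_7,E_7(a_2))$ & $E_7(a_2)$, $E_8(b_5)$, $E_8(a_5)$\\ \hline
I$_{18}(E_7,E_7(a_1))$ & $E_7(a_1)$, $E_8(b_4)$, $E_8(a_4)$\\ \hline
I$_{20}(E_8,E_8(a_3))$ & $E_8(a_3)$\\ \hline
I$_{24}(E_8,E_8(a_2))$ & $E_8(a_2)$\\ \hline
I$_{30}(E_8,E_8(a_1))$ & $E_8(a_1)$\\ \hline
$*$ & $D_7$, $E_7$
\end{tabular}
\end{center}

\begin{thebibliography}{BBFJLS}

\bibitem[BBFJLS]{BB} G. Bellamy, C. Bonnaf\'e, B. Fu, D. Juteau, P. Levy and E. Sommers,
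{\em A new family of isolated symplectic singularities with trivial local fundamental group},
Proc. London Math. Soc. {\bf 126} (2023); arXiv:2112.15494.

\bibitem[B93]{Br93} A. Broer,
{\em Line bundles on the cotangent bundle of the flag variety},
Invent. Math. {\bf 113} (1993), 1--20.

\bibitem[B95]{Br95} A. Broer,
{\em The sum of generalized exponents and Chevalley's restriction theorem for modules of
covariants}, Indag. Math. {\bf 6} (1995), 385--396.

\bibitem[C85]{Ca} R.W. Carter,
{\em Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[CM93]{CM} D. Collingwood and W.M. McGovern,
{\em Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[DS19]{DS} E. De Negri and E. Sbarra,
{\em On jet schemes of pfaffian ideals}, arXiv:1901.09602.

\bibitem[EM09]{EM} L. Ein and M. Musta\c{t}\u{a},
{\em Jet schemes and singularities}, Proc. Sympos. Pure Math. {\bf 80}, Part 2,
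Amer. Math. Soc., 2009.

\bibitem[FJLS17]{FJLS} B. Fu, D. Juteau, P. Levy and E. Sommers,
{\em Generic singularities of nilpotent orbit closures},
Adv. Math. {\bf 305} (2017), 1--77; arXiv:1502.05770.

\bibitem[IM05]{IM} A. Iliev and L. Manivel,
{\em Severi varieties and their varieties of reductions},
J. Reine Angew. Math. {\bf 585} (2005), 93--139; arXiv:math/0306328.

\bibitem[JS20]{JS} B. Johnson and E. Sommers,
{\em Equations for some nilpotent varieties},
Int. Math. Res. Not. (2020); arXiv:1706.04820.

\bibitem[KM98]{KM} J. Koll\'ar and S. Mori,
{\em Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[K59]{Ko59} B. Kostant,
{\em The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie
group}, Amer. J. Math. {\bf 81} (1959), 973--1032.

\bibitem[K63]{Ko63} B. Kostant,
{\em Lie group representations on polynomial rings},
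Amer. J. Math. {\bf 85} (1963), 327--404.

\bibitem[KP82]{KP} H. Kraft and C. Procesi,
{\em On the geometry of conjugacy classes in classical groups},
Comment. Math. Helv. {\bf 57} (1982), 539--602.

\bibitem[MY16]{MY} A. Moreau and R.W.T. Yu,
{\em Jet schemes of the closure of nilpotent orbits},
Pacific J. Math. {\bf 281} (2016), 137--183; arXiv:1411.6427.

\bibitem[M01]{Mu} M. Musta\c{t}\u{a},
{\em Jet schemes of locally complete intersection canonical singularities},
with an appendix by D. Eisenbud and E. Frenkel, Invent. Math. {\bf 145} (2001), 397--424.

\bibitem[M02]{Mu2} M. Musta\c{t}\u{a},
{\em Singularities of pairs via jet schemes},
J. Amer. Math. Soc. {\bf 15} (2002), 599--615.

\bibitem[N13]{Na} Y. Namikawa,
{\em On the structure of homogeneous symplectic varieties of complete intersection},
Invent. Math. {\bf 193} (2013), 159--185.

\bibitem[Sl80]{Sl} P. Slodowy,
{\em Simple singularities and simple algebraic groups},
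Lecture Notes in Math. {\bf 815}, Springer, 1980.

\bibitem[Sp74]{Sp} T.A. Springer,
{\em Regular elements of finite reflection groups},
Invent. Math. {\bf 25} (1974), 159--198.

\bibitem[Y07]{Yu} C. Yuen,
{\em Jet schemes of determinantal varieties},
Contemp. Math. {\bf 448} (2007), 261--270.

\end{thebibliography}
\end{document}
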